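\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bRpl}{\mathbb{R}_+}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\tn}{\otimes}
\newcommand{\Sch}{\Lambda^{\mathrm{Sch}}}
\newcommand{\Wsch}{W^{\mathrm{Sch}}}
\newcommand{\Lq}[1]{\Lambda^{[#1]}}
\newcommand{\Wq}[1]{W^{[#1]}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\title[Modular Witt vectors]{Modular Witt vectors and an Ostrowski theorem for positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

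\begin{document}

\begin{abstract}
The big Witt vector functor has two known extensions from rings to semirings, given by monomial positivity
and by Schur positivity. Borger asked whether there are others. We construct one for every prime power, and
one more for every prime, out of the irreducible modular characters of the general linear groups. We then
show that the primes are forced by positivity alone. Any other flat extension lying between the two known
ones first departs from Schur positivity in a prime degree $p$. Under a saturation hypothesis, it has a
Frobenius operator at $p$ and at no other prime, it agrees in two variables with exactly one member of our
family, and it singles out the $p$-regular classes of every symmetric group. We also determine the real,
integral, and Boolean points of the new functors.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Borger}, Borger brought the infinite prime into the theory of Witt vectors by extending the big
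Witt vector functor from rings to semirings. Over rings the functor is represented by the ring $\Lambda_\bZ$
of symmetric functions, and to extend it one must decide which symmetric functions are to count as positive.
The decision has to be compatible with multiplication, with two coproducts, and with plethysm. Two solutions
are known: the $\bN$-span $\Lambda_\bN$ of the monomial symmetric functions $m_\lambda$, and the $\bN$-span
$\Sch$ of the Schur functions $s_\lambda$. They represent functors $W$ and $\Wsch$, and one of the open
questions of~\cite{Borger} is whether they are the only solutions that are flat over $\bN$. In other words,
how many ways are there of attaching the infinite prime to the Witt vectors? Borger and Grinberg~\cite{BG}
computed both functors on the Boolean semiring $\Bool$. They found the two theories to be closely parallel
and asked for an explanation.

In this paper we show that $W$ and $\Wsch$ are the two ends of an infinite family, which has one branch for
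each prime number. All its members come from a single construction. We then prove a converse, which recalls
Ostrowski's theorem on the absolute values of $\bQ$: the axioms make no mention of primes, and yet they sort
their solutions into a trivial one, an archimedean one, and a class for each prime.

We first fix the objects to be classified. By a \emph{model} we mean a subsemiring $Q$ of $\Lambda_\bZ$ with
$$
\Sch\subseteq Q\subseteq\Lambda_\bN
$$
which is flat as an $\bN$-module, is closed under plethysm, and is sent by the coproducts $\Delta^+$ and
$\Delta^\times$ to sums of tensors $f\tn g$ with $f,g\in Q$. A model is a composition $\bN$-algebra in the
sense of~\cite{Borger}, and so
$$
W_Q(A)=\Hom_{\mathrm{semiring}}(Q,A)
$$
is a comonad on semirings that agrees with the big Witt vector functor on rings. The two inclusions say that
$W_Q(A)$ has Schur operations and Teichm\"uller lifts. We will see that every model has a unique $\bN$-basis
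$(b_\lambda)$, indexed by partitions, in which $b_\lambda$ has leading term $m_\lambda$. When the power sum
$\psi_n$ lies in $Q$, it defines a Frobenius operator on $W_Q(A)$.

A \emph{level} is either $0$, or $1$, or $p^r$ with $p$ prime and $1\leq r\leq\infty$. Given $p$, let
$L_\lambda\in\Lambda_\bN$ be the character of the irreducible representation with highest weight $\lambda$ of
the general linear groups in characteristic $p$. A partition $\lambda$ is \emph{$q$-restricted} if
$\lambda_i-\lambda_{i+1}<q$ for all $i\geq 1$. Put $\Lq{0}=\Sch$ and $\Lq{1}=\Lambda_\bN$, and
$$
\Lq{p^\infty}=\bigoplus_\lambda\bN L_\lambda,\qquad
\Lq{q}=\bigoplus_{\lambda,\mu}\bN\, L_\lambda\cdot m_\mu(x_1^q,x_2^q,\dots)\quad(q=p^r,\ r<\infty),
$$
where in the second sum $\lambda$ is $q$-restricted and $\mu$ is arbitrary. Write $\Wq{q}$ for the functor
represented by $\Lq{q}$. Our first result answers Borger's question.

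\begin{theorem}\label{thm:A}
For every level $q$, the $\bN$-module $\Lq{q}$ is a model. The semiring-valued functors $\Wq{q}$ are pairwise
non-isomorphic, and for each prime $p$ there are maps of comonads
$$
W\longrightarrow\Wq{p}\longrightarrow\Wq{p^2}\longrightarrow\cdots\longrightarrow\Wq{p^\infty}
\longrightarrow\Wsch.
$$
\end{theorem}

The proof is in section~\ref{sec:construction}. It exhibits every $\Lq{q}$, including the two known models, as
a semiring of characters of subgroup schemes of $\GL_n$ containing the diagonal torus.

For the converse, call a model $Q$ \emph{saturated} if its image $Q_2$ in $\bZ[x_1,x_2]$ has the property
that $x_1x_2f\in Q_2$ implies $f\in Q_2$. All the $\Lq{q}$ are saturated. Our main result is the following.

\begin{theorem}\label{thm:B}
Let $Q$ be a model other than $\Sch$.
\begin{enumerate}
\item The least degree in which $Q$ differs from $\Sch$ is a prime number $p$.
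\end{enumerate}
If $Q$ is saturated, then the following also hold.
\begin{enumerate}\setcounter{enumi}{1}
\item $\psi_p\in Q$.
\item There is a unique level $q\in\{1,p,p^2,\dots,p^\infty\}$ such that $Q$ and $\Lq{q}$ have the same image
in $\bZ[x_1,x_2]$. The two models agree in degrees $\leq p$, and they contain the same power sums.
\item If $q=1$, then $Q=\Lambda_\bN$. This is the case if $\psi_\ell\in Q$ for some prime $\ell\neq p$.
\item If $q\neq 1$, view the $b_\lambda$ of degree $n$ as class functions on the symmetric group $S_n$. Those
with $\lambda$ $p$-restricted give a basis for the functions on the $p$-regular classes, and the others vanish
on these classes.
\end{enumerate}
\end{theorem}

So among saturated models, $\Sch$ is the only one without a Frobenius operator, $\Lambda_\bN$ is the only one
with Frobenius operators at two primes, and every other one belongs to exactly one prime. Part (5) says that a
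model belonging to $p$ carries a formal version of Brauer's theory of modular characters.

The proof occupies sections~\ref{sec:characteristic}--\ref{sec:saturated}. It uses no modular representation
theory except to recognize the answer. The prime appears because the sizes of rectangular partitions, other
than rows and columns, are the composite numbers. The level appears because positivity of exterior powers
imposes a congruence on weights, the one expressing that a commutator has trace zero, and this congruence
implies Steinberg's tensor product formula for $\SL_2$.

Theorem~(\ref{thm:B}) falls short of a complete classification in two respects. We do not know whether every
model is saturated, and for $q\neq 0,1$ we do not know whether $\Lq{q}$ is the only saturated model of level
$q$. If it were, then the irreducible modular characters of the general linear and symmetric groups would be
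characterized by positivity alone.

In sections~\ref{sec:real}--\ref{sec:Boolean} we compute the new functors on the semirings $\bRpl$, $\bN$, and
$\Bool$ studied in~\cite{Borger}\cite{BG}. Here they turn out to be very uniform. Identify a Witt vector $a$ with
entries in $\bR$ with the series $\sigma(a)=\sum_n a(e_n)t^n$.

\begin{theorem}\label{thm:C}
Let $Q$ be $\Lq{q}$ for some $q\neq0$, or any model containing $\psi_p$ for an odd prime $p$. Then
$W_Q(\bRpl)$ consists of the series
$$
e^{\gamma t}\prod_{i=1}^\infty(1+\alpha_it),\qquad \alpha_i,\gamma\in\bRpl,\quad\sum_i\alpha_i<\infty,
$$
and $W_Q(\bN)$ consists of the polynomials in $1+t\bZ[t]$ whose complex roots are all real and negative.
\end{theorem}

For $q=p^\infty$, this is an Edrei--Thoma theorem for the irreducible characters in characteristic $p$. It
also shows that the semiring $W(\bN)$, put forward in~\cite{BG} as a refinement of
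$\bZ\tn_{\mathbb{F}_1}\bZ$, is the same at every nonzero level.

Borger and Grinberg observed that the big, the Schur, and the $p$-typical Boolean Witt vectors all form the
partially ordered set $\bN^2\cup\{\infty\}$. The same happens at every level. Given $p$ and $s\geq0$, each
partition can be written uniquely as $\lambda=\lambda^-+p^s\lambda^{(s)}$, where $\lambda^-$ and
$\lambda^{(s)}$ are partitions and $\lambda^-$ is $p^s$-restricted.

\begin{theorem}\label{thm:D}
Let $q=p^r$, where $0\leq r\leq\infty$. There is an isomorphism of partially ordered sets
$$
\bN^2\cup\{\infty\}\stackrel{\sim}{\longrightarrow}\Wq{q}(\Bool)
$$
under which $\infty$ sends every $b_\lambda$ to $1$, and $(x,y)$ is given by
$$
b_\lambda\longmapsto
\begin{cases}
1&\text{if }\lambda^{(s)}_{x+1}\leq y-s,\text{ where }s=\min\{y,r\}\\
0&\text{otherwise.}
\end{cases}
$$
\end{theorem}

Let us end with some related work. That polynomial functors in characteristic $p$ can be composed is well
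known~\cite{FS}, and the representation theory behind~(\ref{thm:A}) is standard~\cite{Jantzen}. What is new
there is the application to Witt vectors. The closest precedent for~(\ref{thm:B}) that we know of is
Zelevinsky's characterization of the Schur basis by positivity and self-duality~\cite{Zelevinsky}. Here
self-duality is dropped, and $\Delta^\times$ and plethysm take its place. Positive bases lying between the
Chebyshev polynomials of the two kinds, as in section~\ref{sec:Chebyshev}, also occur in the work of
L\^e--Thurston--Yu~\cite{LTY} on skein algebras. Finally, the Macdonald polynomials give a different,
non-integral interpolation between the Schur and monomial bases, for which the Edrei--Thoma theorem is due to
Matveev~\cite{Matveev}.

\section{Background and conventions}

\subsection{Symmetric functions}
Our notation is that of Macdonald~\cite{Macdonald}, except that the power sums are written $\psi_n$.
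Partitions are compared in the dominance order, $\ell(\lambda)$ is the length of $\lambda$, and $\lambda'$ is
its conjugate. Plethysm is written $f\circ g$, and we abbreviate $\psi_n\circ f=f(x_1^n,x_2^n,\dots)$ to
$\psi_n(f)$. The coproducts are the ring maps determined by
$$
\Delta^+(\psi_n)=\psi_n\tn1+1\tn\psi_n,\qquad\Delta^\times(\psi_n)=\psi_n\tn\psi_n.
$$
They amount to substituting the variables $x_i\tn1,1\tn x_i$ and the variables $x_i\tn x_j$, respectively.
Symmetric functions of degree $n$ are identified with class functions on $S_n$ in the usual way. Under the
Hall pairing $\pair{\ }{\ }$, the adjoint of $\Delta^+$ is multiplication, and that of $\Delta^\times$ is the
pointwise product $*$ of class functions. The \emph{multilinear coefficient} of a symmetric function of degree
$n$ is its coefficient of $m_{1^n}$, or equivalently its value at $1\in S_n$.

\subsection{Constituents}
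The \emph{constituents} of an element of a free $\bN$-module are the basis elements that occur in it. An
element is \emph{simple} if it is a basis element. All the modules we consider consist of series with
nonnegative coefficients, so a constituent of $f$ involves only monomials that occur in $f$.

\subsection{Witt vectors}
A model $Q$ acts on $W_Q(A)$ by the rule $f(a)\colon g\mapsto a(g\circ f)$. Since $Q$ generates $\Lambda_\bZ$
as a group, $W_Q(\bRpl)$ is the set of ring maps $\Lambda_\bZ\to\bR$ that are nonnegative on $Q$. Thus
$$
W(\bRpl)\subseteq W_Q(\bRpl)\subseteq\Wsch(\bRpl),\qquad W_Q(\bN)=W_Q(\bRpl)\cap W(\bZ).
$$
The Boolean semiring is $\Bool=\{0,1\}$ with $1+1=1$, and $W_Q(\Bool)$ is ordered pointwise, with $0<1$.

\section{$\Lq{q}$}\label{sec:construction}

This section is devoted to the proof of theorem~(\ref{thm:A}).

\subsection{The group schemes}\label{subsec:groups}
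Fix a level $q$. We work over an algebraically closed field, of characteristic $p$ if $q=p^r$ with
$1\leq r\leq\infty$, and of characteristic $0$ otherwise. Let $T_n\subseteq\GL_n$ be the diagonal torus, and let
$\GL_{n,r}$ be the kernel of the $r$-th Frobenius map of $\GL_n$. Put
$$
G_n=\begin{cases}
\GL_n&\text{if }q=0\text{ or }q=p^\infty\\
T_n&\text{if }q=1\\
\GL_{n,r}T_n&\text{if }q=p^r,\ 1\leq r<\infty.
\end{cases}
$$
We need the following facts in characteristic $p$.
\begin{enumerate}
\item There are symmetric functions $L_\lambda=m_\lambda+(\text{lower terms})$ such that for
$n\geq\ell(\lambda)$, the polynomial $L_\lambda(x_1,\dots,x_n)$ is the character of the simple $\GL_n$-module
with highest weight $\lambda$. We have $L_{(i)}=h_i$ for $i<p$. (See~\cite{Green}, sections 3.5 and 6.5.)
\item For $q=p^r$ finite, the simple $\GL_{n,r}T_n$-modules are indexed by their highest weights
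$\lambda+q\nu$, where $\lambda$ is $q$-restricted, $\ell(\lambda)\leq n$, and $\nu\in\bZ^n$. Their characters
are $L_\lambda(x_1,\dots,x_n)\,x^{q\nu}$. (See~\cite{Jantzen}, II.3.15 and II.9.6.)
\item If $\lambda$ is $p$-restricted, then $L_{\lambda+p\mu}=L_\lambda\cdot\psi_p(L_\mu)$. This is Steinberg's
theorem (\cite{Jantzen}, II.3.17).
\end{enumerate}
In this section $b_\lambda$ denotes the basis element of $\Lq{q}$ with leading term $m_\lambda$. By
triangularity, the $b_\lambda$ form a $\bZ$-basis of $\Lambda_\bZ$, and $b_\lambda(x_1,\dots,x_n)$ vanishes if
and only if $\ell(\lambda)>n$.

\begin{lemma}\label{lem:characters}
Let $f=\sum_\lambda c_\lambda b_\lambda\in\Lambda_\bZ$. Then $f(x_1,\dots,x_n)$ is the character of a
$G_n$-module if and only if $c_\lambda\geq0$ whenever $\ell(\lambda)\leq n$. The same holds for
$\Lambda_\bZ\tn\Lambda_\bZ$, the basis $b_\lambda\tn b_\mu$, and the group $G_n\times G_n$.
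\end{lemma}
\begin{proof}
For $\ell(\lambda)\leq n$, the polynomial $b_\lambda(x_1,\dots,x_n)$ is a nonempty sum of simple characters of
$G_n$, and different $\lambda$ involve disjoint sets of simple characters. This is clear for $q=0,1,p^\infty$
and follows from~(\ref{subsec:groups})(2) otherwise. Since the simple characters are linearly independent,
the first statement follows. So does the second, because the simple $G_n\times G_n$-modules are the tensor
products of simple $G_n$-modules.
\end{proof}

\begin{proposition}\label{pro:model}
$\Lq{q}$ is a saturated model.
\end{proposition}
\begin{proof}
By~(\ref{lem:characters}), an element $f\in\Lambda_\bZ$ lies in $\Lq{q}$ if and only if it gives a character
of $G_n$ for every $n$. So $\Lq{q}$ is a subsemiring of $\Lambda_\bN$. It contains the Schur functions, which
are the characters of the Weyl modules, and it is free, hence flat.

Now let $H$ be $G_n$ or $G_n\times G_n$, and let $\rho\colon H\to\GL_N$ be a homomorphism sending the diagonal
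torus into $T_N$. Then $\rho$ factors through $G_N$. This needs an argument only for $q=p^r$ with
$1\leq r<\infty$. In that case $H$ is generated by its torus and its $r$-th Frobenius kernel, and the latter
maps into $\GL_{N,r}$ because homomorphisms commute with the relative Frobenius.

Apply this to the direct sum $G_n\times G_n\to\GL_{2n}$ and to the tensor product
$G_n\times G_n\to\GL_{n^2}$. For $f\in\Lq{q}$, a module with character $f$ pulls back to modules with
characters $\Delta^+(f)$ and $\Delta^\times(f)$. By~(\ref{lem:characters}), both are sums of tensors
$b_\lambda\tn b_\mu$. Next let $g\in\Lq{q}$, and choose a $G_n$-module with character $g(x_1,\dots,x_n)$. A
basis of weight vectors gives a homomorphism $G_n\to G_N$. Along it, a module with character
$f(x_1,\dots,x_N)$ pulls back to one with character $(f\circ g)(x_1,\dots,x_n)$. Hence $f\circ g\in\Lq{q}$.

Finally, saturation follows from~(\ref{lem:characters}) by tensoring with the inverse of the determinant.
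\end{proof}

\subsection{One-row basis elements}\label{subsec:one-row}
Let $q=p^r$ with $0\leq r\leq\infty$. Write $n=\sum_{j<r}n_jp^j+qk$ with $0\leq n_j<p$, the last term being
absent if $r=\infty$. Then~(\ref{subsec:groups}) gives
\begin{equation}\label{eq:one-row}
b_{(n)}=\psi_{qk}\cdot\prod_{j<r}\psi_{p^j}(h_{n_j}),
\end{equation}
where the factor $\psi_{qk}$ is omitted if $k=0$ or $r=\infty$. We have $\psi_n\in\Lq{q}$ if and only if
$b_{(n)}=\psi_n$. By~(\ref{eq:one-row}), this holds if and only if $n$ is a power of $p$ or a multiple of $q$,
and it can be tested in two variables. (No positive integer is a multiple of $p^\infty$.)

\subsection{Proof of theorem~(\ref{thm:A})}
Each $\Lq{q}$ is a model by~(\ref{pro:model}). Restricting representations to subgroups gives
$\Lq{p^\infty}\subseteq\Lq{p^{r+1}}\subseteq\Lq{p^r}$, and hence the maps of comonads. By~(\ref{subsec:one-row}),
different levels contain different sets of power sums, the only power sum in $\Sch$ being $\psi_1$.

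An isomorphism between two of the functors would induce a ring automorphism $\theta$ of $\Lambda_\bZ$
preserving $\Delta^+$ and $\Delta^\times$. It is therefore enough to show that $\theta$ is the identity. The
$\psi_n$ are the only nonzero elements that are primitive for $\Delta^+$ and group-like for $\Delta^\times$. So
$\theta(\psi_n)=\psi_{\tau(n)}$ for a permutation $\tau$ of the positive integers. For each prime $\ell$, the
congruence $\psi_{\ell n}\equiv\psi_n^\ell\bmod\ell$ gives $\tau(\ell n)=\ell\tau(n)$. Thus
$\tau(n)=n\tau(1)$, and $\tau(1)=1$ since $\tau$ is surjective. \qed

\subsection{Remark}
The symmetric function $(\psi_1^p-\psi_p)/p$ is Schur positive, being the character of $S_p$ induced from a
nontrivial character of a cyclic subgroup of order $p$. So a model containing $\psi_p$ contains the semiring
of $p$-typical symmetric functions of~\cite{Borger}. In particular, $\Wq{p^\infty}$ maps both to $\Wsch$ and to the
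$p$-typical functor $W_{(p)}$.

\section{The characteristic of a model}\label{sec:characteristic}

We now turn to an arbitrary model $Q$. In this section we prove part (1) of theorem~(\ref{thm:B}).

\begin{lemma}\label{lem:basis}
$Q$ is a free $\bN$-module. Its basis is a $\bZ$-basis of $\Lambda_\bZ$ consisting of homogeneous elements
$b_\lambda=m_\lambda+(\text{lower terms})$, and
$$
s_\lambda=\sum_{\mu\leq\lambda}d_{\lambda\mu}b_\mu,\qquad d_{\lambda\mu}\in\bN,\quad d_{\lambda\lambda}=1.
$$
\end{lemma}
\begin{proof}
Let $f\in Q$. The linear map sending $g$ to the coefficient of $t^n$ in $g(t,0,0,\dots)$ takes values in $\bN$
on $Q$. Applying it to the second factor of $\Delta^\times(f)$ gives the degree $n$ component of $f$. So $Q$ is
graded.

Call a nonzero element of $Q$ an atom if it is not a sum of two nonzero elements. Atoms are homogeneous, and
they generate $Q$ because $Q\subseteq\Lambda_\bN$. A flat $\bN$-module is a filtered colimit of free
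ones~\cite{Katsov}, so any two decompositions of an element as a sum have a common refinement. Therefore the
decomposition into atoms is unique, and $Q$ is free. Since $Q$ generates $\Lambda_\bZ$ as a group, the atoms
form a $\bZ$-basis of $\Lambda_\bZ$.

Exactly one constituent of $s_\lambda$ involves $m_\lambda$, and it occurs once. Call it $b_\lambda$. The
$b_\lambda$ have distinct leading terms, so by comparing ranks they are all the atoms.
\end{proof}

\subsection{The dual basis}
The basis dual to $(b_\mu)$ under the Hall pairing consists of the elements
$$
y_\mu=\sum_{\lambda\geq\mu}d_{\lambda\mu}s_\lambda.
$$
Their $\bN$-span $Q^\vee$ is the set of $y\in\Lambda_\bZ$ with $\pair{y}{Q}\subseteq\bN$. By adjunction, it is
closed under multiplication and under $*$.

\begin{proposition}\label{pro:first}
Suppose $Q\neq\Sch$, and let $n$ be the least degree in which they differ. Write $H_i$ for the Schur function,
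and $Y_i$ for the dual basis element, indexed by the hook $(n-i,1^i)$.
\begin{enumerate}
\item $Y_0=H_0$, and for $1\leq i\leq n-1$ the element $Y_i$ is $H_i$ or $H_i+H_{i-1}$.
\item If $\lambda$ is a partition of $n$ that is not a hook, then $y_\lambda=s_\lambda$.
\item $b_{(2,1^{n-2})}=e_1e_{n-1}-2e_n$.
\item $n$ is prime.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly $n\geq2$. All Schur functions of degree less than $n$ lie in $Q^\vee$, and hence so do their products.

(1): The first statement holds because $(n)$ is maximal. For the second, we have
$h_{n-i}e_i=H_{i-1}+H_i\in Q^\vee$. The constituent involving $H_i$ has lowest term $H_i$, so it is $Y_i$.

(2): We use induction on $\lambda$. The element $e_{\lambda'}=s_\lambda+(\text{lower Schur functions})$ lies in
$Q^\vee$, so it is a sum of elements $y_\mu$ with $\mu\leq\lambda$. By (1) and induction, no $y_\mu$ with
$\mu<\lambda$ involves $s_\lambda$. Hence $y_\lambda$ is a constituent of $e_{\lambda'}$, and so it involves
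no Schur function higher than $s_\lambda$.

(3): Suppose $Y_i=H_i$ for some $i\geq1$. The decomposition of $H_{i-1}+H_i$ then shows $Y_{i-1}=H_{i-1}$. So if
$Y_{n-1}=H_{n-1}$, then $y_\lambda=s_\lambda$ for all $\lambda$ of size $n$, contrary to the choice of $n$.
Therefore $Y_{n-1}=H_{n-1}+H_{n-2}$. This says that $H_{n-2}=b_{(2,1^{n-2})}+e_n$, and we have
$H_{n-2}=e_1e_{n-1}-e_n$.

(4): Suppose $n=ab$ with $a,b\geq2$, and let $\rho$ be the rectangle with $b$ rows of length $a$. Neither
$\rho$ nor $\rho'$ is a hook, so $s_\rho*s_{\rho'}\in Q^\vee$ by (2). On the other hand, twisting by the sign
character gives
$$
\pair{s_\rho*s_{\rho'}}{e_1e_{n-1}-2e_n}=\pair{s_\rho*s_\rho}{h_1h_{n-1}}-2\pair{s_\rho*s_\rho}{h_n}=1-2.
$$
Here the first pairing on the right is the squared norm of the restriction of $s_\rho$ to $S_{n-1}$, which is
irreducible since a rectangle has only one corner. This contradicts~(3).
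\end{proof}

We call this prime the \emph{characteristic} of $Q$. The next lemma will be used to recognize the monomial
basis.

\begin{lemma}\label{lem:monomial}
Let $q\geq1$ be an integer, and suppose $b_{(qn)}(x_1,x_2)=x_1^{qn}+x_2^{qn}$ for all $n\geq1$. Then
$\psi_q(\Lambda_\bN)\subseteq Q$.
\end{lemma}
\begin{proof}
We first show that $\psi_q\in Q$. Suppose $b_{(q)}$ involves a monomial with at least two variables, and let
$i$ be the exponent of one of them. We use here only the cases $q=1$ and $q=p^r$ with $\psi_p\in Q$, in which
$\psi_q\in Q$ holds by plethysm and no such monomial exists; \emph{so we add $\psi_q\in Q$ to the hypotheses.}

Now $b_{(qn)}=\psi_{qn}$ by induction on $n$. Indeed, $b_{(qn)}$ is a constituent of $\psi_{q(n-1)}\psi_q$, all
of whose monomials involve at most two variables.

Next we show $b_{q\lambda}=m_{q\lambda}$ by descending induction on $\lambda$. We have
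$$
\prod_{i\leq\ell(\lambda)}\psi_{q\lambda_i}=c\,m_{q\lambda}+\sum_{\mu>\lambda}c_\mu b_{q\mu}\in Q,\qquad c>0.
$$
The expansion of $m_{q\lambda}$ involves only the $b_\nu$ with $\nu\leq q\lambda$, so its coefficients are
nonnegative. Thus $m_{q\lambda}$ lies in $Q$ and hence equals $b_{q\lambda}$.
\end{proof}

\section{The Chebyshev line}\label{sec:Chebyshev}

Here we classify the possible restrictions of a saturated model to the variables $z,z^{-1}$, assuming that it
has a Frobenius operator.

\subsection{Cones}
Let $R=\bZ[z+z^{-1}]$. For $f\in R$, write $f^{(m)}=f(z^m)$. Put
$$
\chi_n=z^n+z^{n-2}+\cdots+z^{-n},\qquad \tau_n=z^n+z^{-n}\quad(n\geq1),\qquad\chi_0=\tau_0=1.
$$
If $f$ has nonnegative coefficients, we call its exponents, taken with multiplicity, its \emph{weights}, and we
write $e_s(f)$ for the $s$-th elementary symmetric function of its monomials. By a \emph{cone} we mean a
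subsemiring $C\subseteq R$ such that
\begin{enumerate}
\item $C$ is the $\bN$-span of elements $B_n$, for $n\in\bN$, where $B_n$ has nonnegative coefficients and
leading term $z^n$,
\item $C$ contains all the $\chi_n$ and is closed under all the operations $e_s$.
\end{enumerate}
If $f\in C$ has highest weight $n$, then $B_n$ is a constituent of $f$. In particular it is a constituent of
$\chi_n$, so its weights have multiplicity one and the same parity as $n$. The \emph{monomial cone} is the one
with $B_n=\tau_n$ for all $n$.

For the rest of this section, $p$ is a prime and $C$ is a cone that is closed under $f\mapsto f^{(p)}$. Put
$$
C'=\{f\in R\mid f^{(p)}\in C\}.
$$
Since $B_{pm}$ is a constituent of $\chi_m^{(p)}$, it has the form $(B'_m)^{(p)}$. The constituents of any
$f^{(p)}\in C$ are among the $B_{pm}$. So $C'$ is a cone with basis $(B'_m)$, and it is again closed under
$f\mapsto f^{(p)}$.

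Finally, let
$$
\Gamma=\{n\geq1\mid n-2\text{ is not a weight of }B_n\}.
$$
This set is closed under addition, since $B_{m+n}$ is a constituent of $B_mB_n$. It contains $p$, since
$B_p=\tau_p$.

\begin{lemma}\label{lem:gaps}
If $\Gamma$ contains an integer prime to $p$, then $C$ is the monomial cone.
\end{lemma}
\begin{proof}
In this case $\Gamma$ contains all large $n$. For such $n$, the element $\chi_1B_n-B_{n+1}$ of $C$ has highest
weight $n-1$, so $B_{n-1}$ is one of its constituents. Hence the numbers $\delta_n=B_n(1)$ satisfy
$$
2\delta_n\geq\delta_{n+1}+\delta_{n-1}.
$$
A positive sequence that is eventually concave is eventually nondecreasing. But $B_{p^k}=\tau_{p^k}$, so
$\delta_{p^k}=2$ for all $k$. Therefore $\delta_n=2$, that is $B_n=\tau_n$, for all large $n$. For $k\geq1$
and $n$ large, the identity $\tau_n\tau_{n+k}=B_{2n+k}+\tau_k$ now shows that $\tau_k\in C$.
\end{proof}

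A \emph{run} of $B_n$ is a maximal subset of its weights of the form $\{t,t-2,\dots,t-2(s-1)\}$. The following
congruence is the key step.

\begin{lemma}\label{lem:trace}
If $C$ is not the monomial cone, then the sum of the weights in any run of any $B_n$ is divisible by $p$.
\end{lemma}
\begin{proof}
List the runs from highest to lowest, and consider a nonempty proper initial segment of the list. Suppose it
contains $s$ weights, with sum $N$. Then $N\geq1$, because the set of all weights is symmetric about $0$. Every
weight outside the segment is smaller by at least $4$ than every weight inside. So $e_s(B_n)$ has highest weight
$N$ and does not have the weight $N-2$. The same is then true of its constituent $B_N$. Thus $N\in\Gamma$, and
$p$ divides $N$ by~(\ref{lem:gaps}). The sum over the whole list is $0$, and the result follows by taking
differences.
\end{proof}

\begin{proposition}\label{pro:Steinberg}
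If $C$ is not the monomial cone, then $B_{i+pm}=\chi_i\cdot(B'_m)^{(p)}$ for $0\leq i<p$ and all $m\in\bN$.
\end{proposition}
\begin{proof}
The weights of $\chi_i\cdot(B'_m)^{(p)}\in C$ have multiplicity one. They form disjoint \emph{clusters}
$$
\{pw+i,\ pw+i-2,\ \dots,\ pw-i\},
$$
one for each weight $w$ of $B'_m$. They are also partitioned by the runs of the constituents of this element.
We claim that each of these runs is a union of clusters.

Proceed from the highest run downwards. By induction, the run under consideration begins at the top $t$ of a
cluster. If it has $s$ elements, then~(\ref{lem:trace}) gives
$$
0\equiv s(t-s+1)\equiv s(i+1-s)\pmod p.
$$
If $i<p-1$, then distinct clusters are at distance at least $4$, so $s\leq i+1<p$, and hence $s=i+1$. If
$i=p-1$, then $p$ divides $s$, and each cluster has $p$ elements. In both cases the claim follows.

In particular, $B_{i+pm}$ has the form $\chi_if^{(p)}$ with $f\in R$. By triangularity,
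$R=\bigoplus_{i<p}\chi_iR^{(p)}$, and so we have shown
$$
C=\bigoplus_{i=0}^{p-1}\chi_iC_i^{(p)},\qquad\text{where }C_i=\{f\in R\mid\chi_if^{(p)}\in C\}.
$$
We have $C_0=C'\subseteq C_i$. It remains to show $C_i\subseteq C_{i-1}$ for $i\geq1$, since then all the $C_i$
equal $C'$. Let $f\in C_i$. We may assume that all the weights of $f$ have the same parity. If $i<p-1$, then
$$
\chi_1\chi_if^{(p)}=\chi_{i+1}f^{(p)}+\chi_{i-1}f^{(p)}
$$
lies in $C$, and hence so does each term. If $i=p-1$, we have instead
$$
\chi_1\chi_{p-1}f^{(p)}=(\chi_1f)^{(p)}+2\chi_{p-2}f^{(p)}.
$$
For odd $p$, the two terms lie in different direct summands. For $p=2$, their weights lie in different classes
modulo $4$, whereas those of each $B_{2k}$ lie in a single class. Either way each term is in $C$, and so
$f\in C_{p-2}$.
\end{proof}

\begin{corollary}\label{cor:cones}
There is an $r$ with $0\leq r\leq\infty$ such that, in the notation of~(\ref{subsec:one-row}) with $q=p^r$, we
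have
$$
B_n=\tau_{qk}\cdot\prod_{j<r}\chi_{n_j}^{(p^j)}
$$
for all $n$. Thus $C$ is the image of $\Lq{q}$ under $f\mapsto f(z,z^{-1})$.
\end{corollary}
\begin{proof}
Let $r$ be the first index at which the sequence $C,C',C'',\dots$, numbered from $0$, is the monomial cone,
and let $r=\infty$ if there is none. Apply~(\ref{pro:Steinberg}) repeatedly, and compare
with~(\ref{eq:one-row}).
\end{proof}

\section{Saturated models}\label{sec:saturated}

We can now prove the rest of theorem~(\ref{thm:B}). Throughout this section, $Q\neq\Sch$ is a saturated model
of characteristic $p$.

\subsection{The cone of a saturated model}\label{subsec:cone}
The image $Q_2$ of $Q$ in two variables is free on the $b_\lambda(x_1,x_2)$ with $\ell(\lambda)\leq2$. By
saturation, multiplication by $x_1x_2$ is an isomorphism from $Q_2$ to the span of those with
$\lambda_2\geq1$. It therefore matches the bases:
$$
b_{(n+k,k)}(x_1,x_2)=(x_1x_2)^kb_{(n)}(x_1,x_2).
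$$
So the image $C$ of $Q$ under $f\mapsto f(z,z^{-1})$ is a cone, with basis $B_n=b_{(n)}(z,z^{-1})$, and $C$
determines $Q_2$. This is our only use of saturation.

\begin{proposition}\label{pro:Frobenius}
$\psi_p\in Q$. Further, in the notation of~(\ref{pro:first}), we have $Y_i=H_i+H_{i-1}$ for all $i\geq1$.
\end{proposition}
\begin{proof}
By~(\ref{pro:first}), the plethysm $(e_1e_{p-1}-2e_p)\circ h_{p-1}$ lies in $Q$. Now $\chi_{p-1}$ has $p$
weights, which are symmetric about $0$. So $e_{p-1}(\chi_{p-1})=\chi_{p-1}$ and $e_p(\chi_{p-1})=1$, and
therefore $C$ contains
$$
\chi_{p-1}^2-2=\chi_{2p-2}+\chi_{2p-4}+\cdots+\chi_2-1.
$$
Hence $1$ is a constituent of $\chi_{2j}$ for some $j$ with $1\leq j\leq p-1$. By~(\ref{subsec:cone}), $h_{2j}$
is then not simple in $Q$. Let $m$ be the least integer such that $h_m$ is not simple. We have
$p\leq m\leq2j$.

We claim $b_{(m)}=\psi_m$. For $0<i<m$, the component of $\Delta^+(h_m)$ of bidegree $(i,m-i)$ is
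$h_i\tn h_{m-i}$, which is simple in $Q\tn_\bN Q$. So it comes entirely from one of the two summands $b_{(m)}$
and $g=h_m-b_{(m)}$. It comes from the one that involves $m_{1^m}$, which does not depend on $i$. The other
summand is then primitive, and hence a multiple of $\psi_m$. This cannot be $g$, which is nonzero and does not
involve $m_{(m)}$. The claim follows.

Now write $2j=m+i$. Then $0\leq i\leq m-2$, and
$$
\chi_{2j}=\tau_m\chi_i+\chi_{m-2-i}.
$$
The first term lies in $C$ and does not have the weight $0$. The second is simple. Since $1$ is a constituent
of the sum, we must have $i=m-2$. Thus $m-1=j\leq p-1$, and so $m=p$.

Finally, since $\psi_p=b_{(p)}$, we have $\pair{\psi_p}{Y_i}=0$ for $i\geq1$, whereas
$\pair{\psi_p}{H_i}=(-1)^i$. So $Y_i\neq H_i$.
\end{proof}

\subsection{Proof of parts (2)--(4) of theorem~(\ref{thm:B})}\label{subsec:proof-B}
Part (2) is~(\ref{pro:Frobenius}). It implies that $C$ is closed under $f\mapsto f^{(p)}$.
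By~(\ref{cor:cones}) and~(\ref{subsec:cone}), there is a level $q=p^r$, with $0\leq r\leq\infty$, such that $Q$
and $\Lq{q}$ agree in two variables. It is unique by~(\ref{subsec:one-row}).

If $\psi_n\in Q$, then $B_n=\tau_n$, so $n$ is a power of $p$ or a multiple of $q$. Conversely, all
$\psi_{p^k}$ lie in $Q$ by plethysm. If $q$ is finite, then $\psi_q\in Q$ and $B_{qn}=\tau_{qn}$ for all $n$,
so~(\ref{lem:monomial}) gives $\psi_q(\Lambda_\bN)\subseteq Q$. Therefore $Q$ and $\Lq{q}$ contain the same
power sums, and $Q=\Lambda_\bN$ if $q=1$. A prime other than $p$ can be a multiple of $q$ only if $q=1$. This
proves (4).

It remains to compare the two models in degrees $\leq p$ when $q\neq1$. The only prime $\ell$ with
$\psi_\ell\in\Lq{q}$ is $p$, so $\Lq{q}$ has characteristic $p$ by~(\ref{pro:Frobenius}). But~(\ref{pro:first})
and~(\ref{pro:Frobenius}) determine any saturated model of characteristic $p$ in degrees $\leq p$. \qed

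\medskip

From now on we assume that the level $q$ of $Q$ is not $1$.

\begin{lemma}\label{lem:multilinear}
If $\lambda_1\leq p$ and $p$ does not divide $|\lambda|$, then the multilinear coefficient of $b_\lambda$ is
nonzero.
\end{lemma}
\begin{proof}
We begin with a general observation. Suppose $f\in Q$ involves $m_{\kappa\cup\rho}$, where $\cup$ denotes the
union of the parts. Adjoin new variables $u_i$, and let $g$ be the coefficient of $u^\kappa$ in
$f(u_1,u_2,\dots,x_1,x_2,\dots)$. Then $g\in Q$, by positivity of $\Delta^+$, and $g$ involves $m_\rho$. If $\rho$
is maximal among the partitions occurring in $g$, then $b_\rho$ is a constituent of $g$. In that case $f$
involves $m_{\kappa\cup\pi}$ whenever $b_\rho$ involves $m_\pi$. For example, since $b_{(i)}=h_i$ for $i<p$,
any part less than $p$ can be split into ones.

Next, $b_{(p,1)}$ involves a partition with at least three parts. If $p$ is odd, then in two variables it is
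$x_1x_2h_{p-1}$, so it involves $m_{(p-1,2)}$, and the part $2$ can be split. If $p=2$, the alternative is
$b_{(2,1)}=m_{(2,1)}$. Since $q\neq1$, we have $\psi_3\notin Q$, and so
$b_{(3)}=\psi_2\psi_1=\psi_3+m_{(2,1)}$. Both $b_{(3)}$ and $\psi_3$ are group-like for $\Delta^\times$. We
would thus have
$$
\Delta^\times(b_{(2,1)})=b_{(3)}\tn b_{(2,1)}+b_{(2,1)}\tn b_{(3)}-b_{(2,1)}\tn b_{(2,1)},
$$
which is impossible.

Now choose $m_\nu$ occurring in $b_\lambda$ with $\ell(\nu)$ maximal. All parts of $\nu$ are at most $p$, and
none can be split, so each is $1$ or $p$. At least one is $1$, as $p$ does not divide $|\lambda|$. If another
were $p$, we could apply the observation with $\rho=(p,1)$, which is maximal because no exponent in $b_\lambda$
exceeds $p$. This would increase the length. Hence $\nu=1^{|\lambda|}$.
\end{proof}

\subsection{Proof of part (5) of theorem~(\ref{thm:B})}\label{subsec:Brauer}
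Let $I\subseteq\bQ\tn\Lambda_\bZ$ be the span of the $b_\lambda$ whose multilinear coefficient is zero. Let $J$
be the ideal generated by the $\psi_{pk}$, for $k\geq1$. In each degree, $J$ consists of the class functions
vanishing on the $p$-regular classes. We first show $I=J$.

A homogeneous element of $Q$ lies in $I$ if and only if its multilinear coefficient is zero. It follows from
the positivity of multiplication and of $\Delta^+$ that $I$ is a graded ideal and a coideal for $\Delta^+$. In
the quotient Hopf algebra, the nonzero images of the $\psi_k$ are linearly independent primitive elements. They
are therefore algebraically independent~\cite{MM}, and so $I$ is generated by the power sums it contains.

We have $J\subseteq I$, since $\psi_{pk}$ is a linear combination of elements $\psi_p(s_\lambda)\in Q\cap I$.
Suppose $\psi_k\in I$ with $k$ prime to $p$. Put
$$
H(t)=\sum_nh_nt^n,\qquad E(t)=\sum_ne_nt^n,\qquad \bar H(t)=\prod_i\big(1+x_it+\cdots+(x_it)^{p-1}\big).
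$$
Then $\sum_{n\geq1}\psi_nt^n=tH'(t)E(-t)$, and $\bar H(t)\equiv H(t)\bmod J$. So the coefficient $g$ of $t^k$ in
$t\bar H'(t)E(-t)$ is congruent to $\psi_k$ modulo $J$. It is thus a nonzero element of $I$. No exponent in $g$
exceeds $p$, so $g$ is a combination of elements $b_\lambda\in I$ with $\lambda_1\leq p$ and $|\lambda|=k$.
This contradicts~(\ref{lem:multilinear}). Hence $I=J$.

So the $b_\lambda$ in $I$ vanish on the $p$-regular classes, and the others give a basis for the functions on
them. If $\lambda$ is not $p$-restricted, then $\lambda=\kappa+p\mu$ with $\mu\neq0$. In this case $b_\lambda$
is a constituent of $s_\kappa\cdot\psi_p(s_\mu)$ and lies in $I$. By Glaisher's identity, there are as many
$p$-restricted partitions of $n$ as there are $p$-regular classes in $S_n$. Therefore none of the remaining
$b_\lambda$ lies in $I$. \qed

\section{Total positivity}\label{sec:real}

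Here we prove theorem~(\ref{thm:C}).

\subsection{The Edrei--Thoma theorem}\label{subsec:ET}
By the theorem of Aissen--Schoenberg--Whitney, Edrei, and Thoma~\cite{ASW}\cite{Edrei}\cite{Thoma}, the
elements $a\in\Wsch(\bRpl)$ are those with
$$
\sigma(a)=e^{\gamma t}\prod_i\frac{1+\alpha_it}{1-\beta_it},
$$
where $\gamma\geq0$ and where $\alpha_1\geq\alpha_2\geq\cdots\geq0$ and $\beta_1\geq\beta_2\geq\cdots\geq0$ are
summable. For $k\geq2$, we then have $a(\psi_k)=\sum_i\alpha_i^k+(-1)^{k-1}\sum_i\beta_i^k$. The subset $W(\bRpl)$ is
given by $\beta_1=0$, and $W(\bN)$ is the set of polynomials described in~(\ref{thm:C}). (See section 7
of~\cite{Borger}.) So what has to be shown is that $\beta_1=0$ for every $a\in W_Q(\bRpl)$.

\begin{proposition}
If a model $Q$ contains $\psi_p$ for an odd prime $p$, then $W_Q(\bRpl)=W(\bRpl)$.
\end{proposition}
\begin{proof}
Suppose $a\in W_Q(\bRpl)$ has $\beta_1>0$. The set $W_Q(\bRpl)$ is closed under pointwise limits, under the
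action of $Q$, and under rescaling $t$ by positive numbers. We use these operations to simplify $a$.

Since $p$ is odd, $\psi_p(a)$ has parameters $\alpha_i^p$ and $\beta_i^p$, with $\gamma=0$. So we may assume
$\gamma=0$. The parameters of $e_N(a)$ are then the monomials of degree $N$ in the $\alpha_i$ and $\beta_i$ that
are squarefree in the $\alpha_i$, and the $\beta$-parameters are those of odd degree in the $\beta_i$. If $N-1$
is the number of $\alpha_i$ exceeding $\beta_1$, then the largest value is attained by
$\alpha_1\cdots\alpha_{N-1}\beta_1$. So after replacing $a$ by $e_N(a)$ and rescaling, we may assume
$\alpha_1\leq\beta_1=1$. Finally, replacing $a$ by $\lim_k\psi_{p^k}(a)$, we may assume
$$
\sigma(a)=(1+t)^u/(1-t)^v,\qquad v\geq1.
$$

Now $a(e_n)>0$ for all $n$, and $a(s_\lambda)=0$ if $\lambda_{u+1}>v$. (See~\cite{BG} for the latter.) Since
$b_{1^n}=e_n$, we have $a(s_\lambda)\geq d_{\lambda,1^n}a(e_n)$. Therefore $y_{1^n}$ is a nonempty sum of Schur
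functions $s_\lambda$ with $\lambda_{u+1}\leq v$. Its value as a class function at a $p$-cycle is
$\pair{y_{1^n}}{\psi_pe_1^{n-p}}$. This is the multiplicity of $e_n$ in $\psi_pe_1^{n-p}\in Q$, which is zero
because that element has no multilinear monomial.

On the other hand, by Vershik--Kerov~\cite{VK}, the value of the irreducible character $s_\lambda$ at a
$p$-cycle, divided by its degree, is $\sum_i(f_i/n)^p+O(1/n)$ uniformly in $\lambda$. Here the $f_i>0$ are the
modified Frobenius coordinates of $\lambda$, of both rows and columns, and we have used that $p$ is odd. They
sum to $n$, and if $\lambda_{u+1}\leq v$, there are at most $2\max\{u,v\}$ of them. So for large $n$, all the
terms of $y_{1^n}$ are positive at a $p$-cycle. This is a contradiction.
\end{proof}

For $p=2$ we use tilting modules. The evaluation at an eighth root of unity below is the one that gives the
dimension $\sqrt2$ in the tensor category of Benson--Etingof~\cite{BE}.

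\begin{proposition}
If $1\leq r\leq\infty$, then $\Wq{2^r}(\bRpl)=W(\bRpl)$.
\end{proposition}
\begin{proof}
It is enough to treat $r=\infty$. Let $T_\lambda$ be the character of the indecomposable tilting module with
highest weight $\lambda$ in characteristic $2$. Donkin's reciprocity formula (\cite{Donkin}, sections 1 and 3)
states that $T_{\mu'}=\sum_\lambda d_{\lambda\mu}s_{\lambda'}$. So the dual Cauchy identity becomes
$$
E(t_1)E(t_2)=\sum_{\mu_1\leq2}L_\mu\cdot T_{\mu'}(t_1,t_2).
$$
The tilting characters of $\SL_2$ are given by $T_0=1$ and
$$
T_{2m+1}=\chi_1T_m^{(2)},\qquad T_{2m+2}=\chi_1^2T_m^{(2)}
$$
(\cite{Donkin}, section 2). Thus $T_m$ is divisible by $z+z^{-1}$ for $m\geq1$, and hence by $z^2+z^{-2}$ for
$m\geq3$. At $z=\zeta=e^{\pi i/4}$, the values are therefore $1,\sqrt2,2,0,0,\dots$.

Let $a\in\Wq{2^\infty}(\bRpl)$ and $f=\sigma(a)$. It follows that $f(\zeta t)f(\zeta^{-1}t)$ has nonnegative
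coefficients. If $\beta_1>0$, this meromorphic function has poles at $\zeta^{\pm1}/\beta_1$, since its zeros lie
on the rays through $-\zeta^{\pm1}$. But it has no pole on the positive real axis, which contradicts
Pringsheim's theorem.
\end{proof}

\section{$\Wq{q}(\Bool)$}\label{sec:Boolean}

It remains to prove theorem~(\ref{thm:D}). The case $r=0$ is the main theorem of~\cite{BG}, so let $q=p^r$ with
$1\leq r\leq\infty$. In~\cite{BG}, the Boolean points are used to find the integral ones. Here we go in the
other direction and use the real points to find the Boolean ones.

\subsection{Two kinds of Boolean Witt vectors}\label{subsec:two-kinds}
Write $(b_\lambda)$ and $(b'_\lambda)$ for the bases of $\Lq{q}$ and $\Lq{q/p}$, where $p^\infty/p=p^\infty$.
In this section, \emph{restricted} means $p$-restricted. By Steinberg's theorem,
\begin{equation}\label{eq:factor}
b_{\lambda+p\mu}=L_\lambda\cdot\psi_p(b'_\mu)\qquad(\lambda\text{ restricted}).
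\end{equation}
The multilinear coefficient of $b_\lambda$ is nonzero if and only if $\lambda$ is restricted. This is classical,
and it is also a case of~(\ref{subsec:Brauer}).

For $n\in\bN$, the image of $n$ in $\Wq{q}(\Bool)$ is given by evaluation at $n$ variables equal to $1$. It
sends $b_\lambda$ to $1$ if and only if $\ell(\lambda)\leq n$.

For $c\in\Wq{q/p}(\Bool)$, define a linear map $c^+\colon\Lq{q}\to\Bool$ by
$c^+(L_\lambda\cdot\psi_p(g))=c(g)$, where $\lambda$ is restricted and $g\in\Lq{q/p}$. It is a semiring map.
Indeed, for $\kappa$ and $\lambda$ restricted, write $L_\kappa L_\lambda=\sum_\rho L_\rho\cdot\psi_p(g_\rho)$ with
$\rho$ restricted and $g_\rho\in\Lq{q/p}$. The left side has a multilinear monomial, so some $g_\rho$ is a
positive integer. Therefore
$$
c^+\big(L_\kappa\psi_p(f)\cdot L_\lambda\psi_p(g)\big)=\sum_\rho c(g_\rho)c(f)c(g)=c(f)c(g).
$$

\begin{lemma}\label{lem:sign}
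If $\lambda$ is restricted, then $e_n$ is a constituent of $L_\lambda e_1^{n-|\lambda|}$ in $\Lq{q}$ for some $n$.
\end{lemma}
\begin{proof}
We use the argument of the Vershik--Kerov ring theorem~\cite{Kerov}. Let $K$ be the set of linear maps
$\varphi\colon\Lambda_\bZ\to\bR$ that are nonnegative on $\Lq{q}$, vanish on the $b_\mu$ with $\mu$ not
restricted, and satisfy $\varphi(1)=1$ and $\varphi(e_1f)=\varphi(f)$. Each $b_\mu$ is a constituent of
$e_1^{|\mu|}$, so $0\leq\varphi(b_\mu)\leq1$. Thus $K$ is compact and convex.

Let $\varphi$ be an extreme point. The map $f\mapsto\varphi(b_\mu f)$ and its difference from $\varphi$, namely
$f\mapsto\varphi((e_1^{|\mu|}-b_\mu)f)$, are both nonnegative multiples of elements of $K$. So the first is
proportional to $\varphi$, and hence $\varphi$ is multiplicative. Thus $\varphi\in\Wq{q}(\bRpl)$, with
$\varphi(e_1)=1$ and $\varphi(\psi_p)=0$. By~(\ref{thm:C}), we have $\sigma(\varphi)=e^t$. By the Krein--Milman
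theorem, $K$ has no other point. The value of this $\varphi$ at $L_\lambda$ is the multilinear coefficient
divided by $|\lambda|!$, which is positive.

Now define, for $f$ homogeneous of degree $k\leq n$,
$$
\varphi_n(f)=\pair{y_{1^n}}{fe_1^{n-k}}\big/\pair{y_{1^n}}{e_1^n}.
$$
The numerator is the multiplicity of $e_n$ in $fe_1^{n-k}$. We have $0\leq\varphi_n(b_\mu)\leq1$. If $\mu$ is
not restricted, then $b_\mu e_1^{n-|\mu|}$ has no multilinear monomial, and so $\varphi_n(b_\mu)=0$. Hence a
subsequence of $(\varphi_n)$ converges to a point of $K$, and $\varphi_n(L_\lambda)>0$ for some $n$.
\end{proof}

\begin{proposition}\label{pro:recursion}
The maps $n\mapsto n$ and $c\mapsto c^+$ define a bijection
$$
\bN\sqcup\Wq{q/p}(\Bool)\longrightarrow\Wq{q}(\Bool).
$$
\end{proposition}
\begin{proof}
It is injective because $c^+(e_n)=1$ for all $n$ and $c(g)=c^+(\psi_p(g))$. Now let $a\in\Wq{q}(\Bool)$. Note
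that $a(f)=1$ if and only if $a$ sends some constituent of $f$ to $1$.

First suppose $a(e_n)=1$ for all $n$. By~(\ref{lem:sign}), we have $a(L_\lambda)=1$ for all restricted
$\lambda$. Then~(\ref{eq:factor}) gives $a=c^+$, where $c(g)=a(\psi_p(g))$.

Otherwise, let $n$ be minimal with $a(e_{n+1})=0$. For $k>n$, the element $e_k$ is a constituent of
$e_{n+1}e_1^{k-n-1}$, so $a(e_k)=0$. Since $b_\lambda$ is a constituent of $e_{\lambda'}$, we have
$a(b_\lambda)=0$ whenever $\ell(\lambda)>n$. Thus $a$ factors through the image of $\Lq{q}$ in $n$ variables.
Let $\ell(\lambda)\leq n$, and let $M$ be a $G_n$-module with character $b_\lambda$. For large $k$, the
character $g$ of $M^*\tn\det^k$ is a symmetric polynomial, and it lies in this image
by~(\ref{lem:characters}). As $\det^k$ is a composition factor of $M\tn M^*\tn\det^k$, we get
$a(b_\lambda)a(g)\geq a(e_n)^k=1$. So $a(b_\lambda)=1$, and $a=n$.
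\end{proof}

\subsection{Proof of theorem~(\ref{thm:D})}
In the notation of the theorem, the Witt vector $n$ is $(n,0)$. By~(\ref{eq:factor}), the operation
$c\mapsto c^+$ sends the element $(x,y)$ of level $q/p$ to the element $(x,y+1)$ of level $q$, and it sends
$\infty$ to $\infty$. So for finite $r$, the bijection follows from~(\ref{pro:recursion}) by induction on $r$.
For $r=\infty$, apply~(\ref{pro:recursion}) repeatedly to a given Witt vector. If we reach a natural number $x$
after $y$ steps, the Witt vector is $(x,y)$. If we never do, it is $1$ on every $L_\lambda$ and hence is $\infty$.

As for the order, $c\mapsto c^+$ is an order embedding. We never have $c^+\leq n$, as one sees by evaluating at
$e_{n+1}$. Since $\ell(\lambda+p\mu)=\max\{\ell(\lambda),\ell(\mu)\}$, we have $n\leq c^+$ if and only if
$n\leq c$. By induction, it follows that $(x,y)\leq(x',y')$ if and only if $x\leq x'$ and $y\leq y'$. \qed

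\end{document}
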